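# A short proof of radial symmetry for rotating Euler flows in a disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Wang and Zhan proved that a vortex patch in the unit disc rotating with angular velocity $\Omega\le 0$ or $\Omega\ge 1/2$ is radial, together with an analogue for smooth vorticities. Their proof rests on Brock's theory of continuous Steiner symmetrization. We give a short elementary proof. Differentiating the Green function under dilations produces a kernel that is positive, harmonic and positive definite. These properties give one inequality, whose equality case says that the streamlines carrying relative vorticity are circles centred at the origin. The argument also extends the theorem to all bounded weak solutions.

## 1. Introduction

Identify $\mathbb R^2$ with $\mathbb C$, so that $x\cdot y$ is the scalar product and $x\bar y$ is a complex product. Let $B_r=\{|x|<r\}$, $\mathbb D=B_1$ and $\nabla^\perp=(\partial_2,-\partial_1)$. The Green function and Green operator of $\mathbb D$ are

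$$
G(x,y)=\frac1{2\pi}\log\frac{|1-x\bar y|}{|x-y|},\qquad \mathcal Gf(x)=\int_{\mathbb D}G(x,y)f(y)\,dy .
$$

A vorticity $\omega$ rotates with angular velocity $\Omega$ under the Euler equation in $\mathbb D$ when it is invariant under the flow of $\nabla^\perp\psi$, where

$$
\psi=\mathcal G\omega+\tfrac{\Omega}{2}|x|^2 .
$$

We reprove the following result [4, Theorems 1.1 and 1.5, Corollary 1.2].

**Theorem 1 (Fan–Wang–Zhan).**

**(a)** *Let $D\subset\mathbb D$ be an open set whose boundary consists of finitely many disjoint Jordan curves, and let $\omega=1_D$. Suppose that $\psi$ is constant on each of these curves, and that $\Omega\le0$ or $\Omega\ge\frac12$. Then $1_D$ is radial almost everywhere. The set $D$ itself is rotation invariant if $\Omega\neq\frac12$, or $D$ is connected, or $D=\operatorname{int}\overline D$.*

**(b)** *Let $\omega\in C^2(\overline{\mathbb D})$. Suppose that $\psi$ is constant on each connected component of each regular level set of $\omega$, and that $2\Omega\le\inf\omega$ or $2\Omega\ge\sup\omega$. Then $\omega$ is radial.*

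The conclusion of (a) is stated in [4] as "$D$ is radially symmetric". In the one case not covered by the last sentence of (a), this has to be read up to a null set. Indeed, take $\Omega=\frac12$ and remove an off-centre circle from $B_{1/2}$. The resulting set satisfies the hypotheses, since $\psi$ is constant on $\overline{B_{1/2}}$.

### Previous results

The range of $\Omega$ in (a) is sharp, by the bifurcation results of de la Hoz, Hassainia, Hmidi and Mateu [2]. In the whole plane, rigidity for sufficiently regular patches is due to Gómez-Serrano, Park, Shi and Yao [8]. Wang and Zuo [13] adapted their method to the disc. They treated simply connected $C^1$ patches, in a range of $\Omega$ that depends on $\sup_D|x|$.

The only proof of the full Theorem 1 that I know is the one in [4]. It shows that the Dirichlet energy changes by $o(t)$ under continuous Steiner symmetrization. It then applies Brock's criterion for local symmetry and his structure theorem for locally symmetric functions [1, Theorems 6.1 and 6.2]. The same method is used in the plane in [5].

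A different method is due to P.-L. Lions [11]; see also [10, 12]. He proved symmetry for $-\Delta u=F(u)\ge0$ in a disc by comparing the Pohozaev identity with the isoperimetric inequality. His theorem does not apply directly here, because the vorticity may differ between components of one level set of $\psi$. Fan, Wang, Xie and Zhan [6] recently overcame this for $C^1$ vorticities in the whole plane. They follow a Bernoulli function along the branches of the level sets, show that a defect measure vanishes, deduce a semilinear equation, and then apply Lions' theorem.

### What is new

The new contribution is the proof in Section 2. I take from Lions the idea of playing a dilation identity against isoperimetry. As in [6], the latter is applied to each component of a level set. The dilation identity is obtained by symmetrizing a double integral, as in [8, 13].

The new step is to keep the exact kernel $K$ of that identity inside the inequality on each level curve. The boundary term that is estimated in absolute value in [13] has kernel $(1-K)/4\pi$. It turns out to have a favourable sign, and it locates the centre of each curve.

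The proof therefore needs no rearrangement theory, Bernoulli function, analysis of branching or semilinear equation. It needs no separate argument that the circles are concentric, and it quotes no symmetry theorem. Its tools are Sard's theorem, the coarea formula, Green's formula, Parseval's identity and the maximum principle.

With the Sobolev version of Sard's theorem, the same proof removes all regularity assumptions. To my knowledge the following statement is new.

**Theorem 2.** *Let $\omega\in L^\infty(\mathbb D)$ satisfy $\operatorname{div}(\omega\nabla^\perp\psi)=0$ in the sense of distributions in $\mathbb D$. If $2\Omega\le\operatorname{ess\,inf}\omega$ or $2\Omega\ge\operatorname{ess\,sup}\omega$, then $\omega$ is radial almost everywhere.*

## 2. The main argument

Let $f\ge0$ be a bounded Borel function on $\mathbb D$, and let $u=\mathcal Gf\ge0$. We use the following standard facts about Green potentials.

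- The function $u$ lies in $C^1(\overline{\mathbb D})$, vanishes on $\partial\mathbb D$, and solves $-\Delta u=f$ weakly.
- It is $C^2$ on any open set where $f$ is $C^1$.
- Its gradient can be computed under the integral sign, and $|\nabla_xG(x,y)|\le 1/(\pi|x-y|)$.

If $t>0$ is a regular value of $u$, then $\{u=t\}$ is a finite, possibly empty, union of disjoint simple closed $C^1$ curves in $\mathbb D$. Call such a $t$ **good** if, on each of these curves $\gamma$, the function $f$ equals a constant $f_\gamma$ almost everywhere with respect to arc length $ds$.

**Proposition.** *If almost every $t>0$ is good, then $u$ is radial. Hence $f=-\Delta u$ is radial almost everywhere.*

**Proof.** Write $g=|\nabla u|$, and $\nu=-\nabla u/g$ where $g>0$.

**Step 1: dilation.** Differentiating $-2\pi G(\lambda x,\lambda y)$ at $\lambda=1$ gives $-2\pi(x\cdot\nabla_x+y\cdot\nabla_y)G=K$, where

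$$
K(x,y)=\operatorname{Re}\frac{1+x\bar y}{1-x\bar y}=\frac{1-|x|^2|y|^2}{|1-x\bar y|^2}=1+2\sum_{n\ge1}\operatorname{Re}(x^n\bar y^n). \tag{1}
$$

On $\mathbb D\times\mathbb D$ this kernel is symmetric, positive, and harmonic in each variable. Put

$$
W(x)=\int_{\{y\,:\,u(y)>u(x)\}}K(x,y)f(y)\,dy\ \ge 0 .
$$

Then

$$
-2\pi\int_{\mathbb D}f\;x\cdot\nabla u\,dx=\frac12\int_{\mathbb D}\int_{\mathbb D}K(x,y)f(x)f(y)\,dx\,dy\ \ge\ \int_{\mathbb D}fW\,dx .
$$

The equality follows by inserting $u=\mathcal Gf$ and symmetrizing in $x$ and $y$. The inequality holds because the disjoint sets $\{u(y)>u(x)\}$ and $\{u(x)>u(y)\}$ contribute equally to the double integral. All these integrals are finite.

The coarea formula on $\{g>0\}$ now gives

$$
\int_0^\infty\ \sum_{\gamma\subset\{u=t\}}f_\gamma\,\delta(\gamma)\,dt=\int_{\{g>0\}}f\,\bigl(W+2\pi\,x\cdot\nabla u\bigr)\,dx\ \le\ 0, \tag{2}
$$

where the sum is over the components of the level set, and

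$$
\delta(\gamma)=\int_\gamma\frac Wg\,ds-2\pi\int_\gamma x\cdot\nu\,ds .
$$

**Step 2: $\delta(\gamma)\ge0$, with equality only if $\gamma$ is a circle centred at $0$.** Let $t$ be good, and let $\gamma$ be a component of $\{u=t\}$, of length $L$. The set $E=\{u>t\}$ has compact closure in $\mathbb D$, boundary $\{u=t\}$ and outer normal $\nu$. For $x\in\gamma$, Green's formula on $E$, applied to $u-t$ and the harmonic function $K(x,\cdot)$, gives

$$
W(x)=\int_{\{u=t\}}K(x,y)g(y)\,ds_y\ \ge\ \int_\gamma K(x,y)g(y)\,ds_y .
$$

(The formula applies because the mollifications of $u$ converge in $C^1(\overline E)$ and their Laplacians converge in $L^1(E)$.)

Divide by $g(x)$, integrate over $\gamma$ and symmetrize. Using first $K>0$ and then the series in (1), which converges uniformly on $\gamma\times\gamma$, we get

$$
\begin{aligned}
\int_\gamma\frac Wg\,ds
&\ \ge\ \int_\gamma\int_\gamma K(x,y)\,\frac12\Bigl(\frac{g(y)}{g(x)}+\frac{g(x)}{g(y)}\Bigr)ds_x\,ds_y\\
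&\ \ge\ \int_\gamma\int_\gamma K(x,y)\,ds_x\,ds_y
\ =\ L^2+2\sum_{n\ge1}\Bigl|\int_\gamma x^n\,ds\Bigr|^2 .
\end{aligned} \tag{3}
$$

We finish with Hurwitz's proof of the isoperimetric inequality [9]. Parametrize $\gamma$ at constant speed, with unit tangent $i\nu$, by $z(\tau)=\sum_{k\in\mathbb Z}c_ke^{ik\tau}$ for $0\le\tau\le2\pi$. Then $\int_\gamma x\,ds=Lc_0$, and Parseval's identity gives

$$
L^2=2\pi\int_0^{2\pi}|z'|^2d\tau=4\pi^2\sum_k k^2|c_k|^2,\qquad
\int_\gamma x\cdot\nu\,ds=\operatorname{Im}\int_0^{2\pi}\bar z\,z'\,d\tau=2\pi\sum_k k|c_k|^2 .
$$

Keeping only the term $n=1$ of the sum in (3), we obtain

$$
\delta(\gamma)\ \ge\ 4\pi^2\sum_k(k^2-k)|c_k|^2+2L^2|c_0|^2 .
$$

The right side is nonnegative, and it vanishes only if $z(\tau)=c_1e^{i\tau}$.

**Step 3: conclusion.** Let $w=x_1\partial_2u-x_2\partial_1u$ be the angular derivative of $u$. It is continuous on $\overline{\mathbb D}$ and vanishes on $\partial\mathbb D$.

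By (2) and Step 2, for almost every $t$, each component $\gamma$ of $\{u=t\}$ with $f_\gamma>0$ is a circle centred at $0$. On such a circle $w=0$. By the coarea formula, $fw=0$ almost everywhere on $\{g>0\}$. On $\{g=0\}$ we have $w=0$.

Thus $f=0$ almost everywhere on the open set $V=\{w\ne0\}\subset\mathbb D$. So $u$ is harmonic in $V$, and therefore so is $w$. Since $w=0$ on $\partial V$, the maximum principle shows that $V$ is empty. Hence $u$ is radial. $\qquad\blacksquare$

## 3. Proof of Theorem 1

In both theorems $\omega-2\Omega$ has one sign. Since $\mathcal G1=(1-|x|^2)/4$, we may set

$$
f=|\omega-2\Omega|=\pm(\omega-2\Omega),\qquad u=\mathcal Gf=\pm\bigl(\psi-\tfrac\Omega2\bigr). \tag{4}
$$

By the Proposition, $\omega$ is radial almost everywhere once we know that almost every $t>0$ is good.

**(a) Patches.** The set $u(\partial D)$ is finite. On $\mathbb D\setminus\partial D$ the function $f$ is locally constant, so $u$ is $C^2$ there. By Sard's theorem, for almost every $t>0$ the set $\{u=t\}$ misses $\partial D$ and contains no critical point. Every such $t$ is good. Hence $u$ is radial and $1_D$ is radial almost everywhere.

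It remains to prove the statement about the set $D$ itself. Let $r_0\in[0,1]$ be the largest radius such that $f=0$ almost everywhere in $B_{r_0}$. Since $-2\pi r\,u'(r)=\int_{B_r}f$, the function $u$ is strictly decreasing for $r_0\le r\le1$. A boundary curve that misses $B_{r_0}$ therefore lies in a centred circle, and so equals it. If all boundary curves miss $B_{r_0}$, then $D$ is rotation invariant.

Otherwise some curve $\Gamma\subset\partial D$ meets $B_{r_0}$. Then $D\cap B_{r_0}$ has positive area, which forces $\Omega=\frac12$. Thus $f=1_{\mathbb D\setminus D}$, so $B_{r_0}\subset\overline D$. It follows that $D\ne\operatorname{int}\overline D$. It also follows that $D$ meets both sides of $\Gamma$, so $D$ is disconnected. This is the excluded case.

**(b) Smooth vorticities.** The continuous function $J=\nabla^\perp\psi\cdot\nabla\omega$ vanishes on the regular level sets of $\omega$, by hypothesis. If $J$ were nonzero on some small disc, then $\omega$ would be nonconstant there. By Sard's theorem it would take a regular value in that disc, a contradiction. So $J\equiv0$.

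Thus $f$ is constant along each regular level curve of $u$. Since $u\in C^2(\mathbb D)$, Sard's theorem shows that almost every $t>0$ is good. Hence the continuous function $\omega$ is radial. $\qquad\blacksquare$

**Remark.** The first paragraph of (a) uses only that $\omega$ is locally constant outside a closed set whose image under $\psi$ is null. It therefore also covers the multi-patch solutions $\omega=\sum_i\alpha_i1_{D_i}$ discussed in [4], whenever $\omega-2\Omega$ has one sign in $\mathbb D$.

## 4. Proof of Theorem 2

Choose a bounded Borel representative of $\omega$, and define $f$ and $u$ by (4). Again we check that almost every $t>0$ is good.

By the Calderón–Zygmund estimate, $u\in W^{2,p}_{\rm loc}(\mathbb D)$ for every finite $p$. We use De Pascale's version of Sard's theorem [3] (see also [7]): *if $U\subset\mathbb R^2$ is open and $p>2$, then the critical values of a function in $C^1(U)\cap W^{2,p}_{\rm loc}(U)$ form a null set.* So almost every $t>0$ is a regular value of $u$.

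Since $\nabla^\perp u$ is divergence free, the equation for $\omega$ gives

$$
\int_{\mathbb D}f\,\nabla^\perp u\cdot\nabla\varphi\,dx=0
$$

for all $\varphi\in C_c^\infty(\mathbb D)$, and by approximation for all $\varphi\in C^1_c(\mathbb D)$.

Consider a point where $\nabla u\neq0$, say $\partial_2u\ne0$. The map $\Phi(x)=(x_1,u(x))$ is a $C^1$ diffeomorphism from a neighbourhood of this point onto an open rectangle $R$, with coordinates $(\sigma,t)$. Its Jacobian is $\partial_2u$. For $\varphi=\eta\circ\Phi$ with $\eta\in C_c^\infty(R)$, we have $\nabla^\perp u\cdot\nabla\varphi=\partial_2u\,\bigl((\partial_\sigma\eta)\circ\Phi\bigr)$. Hence

$$
\int_R(f\circ\Phi^{-1})\,\partial_\sigma\eta\;d\sigma\,dt=0 .
$$

So $f\circ\Phi^{-1}$ agrees almost everywhere with a function of $t$ alone.

Countably many such charts cover $\{\nabla u\ne0\}\cap\mathbb D$. By Fubini's theorem, for almost every regular value $t>0$, the function $f$ is almost everywhere constant on the arc of $\{u=t\}$ in each chart. By connectedness it is almost everywhere constant on each component of $\{u=t\}$. Thus almost every $t>0$ is good, and the Proposition applies. $\qquad\blacksquare$
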